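\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}
\newtheorem{Prob}[Theo]{Problem}
\numberwithin{equation}{section}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aconv}{\operatorname{aconv}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}

\title[Short proofs for the alternative Daugavet property]{Short proofs for operators with the alternative Daugavet property}
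\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives an elementary proof of a theorem of Kadets, Mart\'{\i}n, Mer\'{\i} and P\'erez: if an operator $G\colon X\to Y$ between real Banach spaces has the alternative Daugavet property and infinite rank, then $X^*$ contains $\ell_1$. The proof needs no separable reduction, no Baire category and no slicely countably determined (SCD) sets. The inductive choice on which it rests also gives direct proofs of their theorems on SCD operators and on Lipschitz spear operators. An example shows that the $\ell_1$ theorem fails for complex scalars.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Consider a norm-one operator $G\in L(X,Y)$ and the equation
\begin{equation}\label{aDE}
\max_{|\omega|=1}\|G+\omega T\|=1+\|T\|.
\end{equation}
One calls $G$ a \emph{spear operator} when \eqref{aDE} holds for all $T\in L(X,Y)$. It has the \emph{alternative Daugavet property} (aDP) when \eqref{aDE} holds for all $T$ of rank one. Kadets, Mart\'{\i}n, Mer\'{\i} and P\'erez built the theory of these operators in the monograph \cite{KMMP}. Our main subject is the structural theorem announced in its abstract, whose proof there draws on most of the general theory.

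\begin{Theo}[{\cite[Theorem 6.1]{KMMP}}]\label{main}
Let $X$, $Y$ be real Banach spaces and let $G\in L(X,Y)$ have the aDP and infinite rank. Then $X^*$ contains an isomorphic copy of $\ell_1$.
\end{Theo}

We prove it directly from the definition of the aDP and textbook results. We also reprove in full the two other central theorems of \cite{KMMP}. The first leads from the aDP to lushness under an SCD hypothesis (Theorem~\ref{SCD} below). The second leads from lushness to the Lipschitz version of \eqref{aDE} (Theorem~\ref{Lip}). No result of \cite{KMMP} is used in our proofs. References to it follow the numbering of the arXiv version.

\subsection{Notation and classical tools}
Scalars are real or complex unless we specify them, and $\T$ is the set of scalars of modulus one. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere, $\ext$ for the set of extreme points, and $\aconv A=\conv(\T A)$. A \emph{slice} of a bounded set $A\subset X$ is a set $\{x\in A:\re x^*(x)>\sup_A\re x^*-\alpha\}$ with $x^*\in X^*$ and $\alpha>0$.

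Besides the Hahn--Banach, Alaoglu and Krein--Milman theorems, the proof of Theorem~\ref{main} uses three classical facts about a Banach space $Z\ne\{0\}$.

\begin{enumerate}
\item[(C)] \emph{Choquet's lemma} \cite[p.~107]{Cho}. Every relative weak$^*$ neighbourhood of an extreme point of $B_{Z^*}$ contains a set $\{z^*\in B_{Z^*}:\re z^*(z)>1-\delta\}$ with $z\in S_Z$ and $\delta>0$.
\item[(R)] \emph{Rosenthal's theorem} \cite{Ros}. A bounded sequence in a real space $Z$ has a subsequence which is either weakly Cauchy or equivalent to the unit vector basis of $\ell_1$.
\item[(BP)] \emph{The Bessaga--Pe\l czy\'nski theorems} \cite{BP}, \cite[2.e.4, 2.e.8]{LT}. If a real space $Z$ contains no copy of $c_0$ and the finite sums $\sum\pm z_n$ are uniformly bounded, then $\sum z_n$ converges unconditionally. If $Z^*$ contains $c_0$, then it contains $\ell_\infty$.
\end{enumerate}

\subsection{A short account of earlier proofs}
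The aDP of a space, that is, of its identity operator, was introduced by Mart\'{\i}n and Oikhberg \cite{MO}. For $G=\Id$, Theorem~\ref{main} goes back to L\'opez, Mart\'{\i}n and Pay\'a \cite{LMP} in the Asplund case. For arbitrary spaces it is due to Avil\'es, Kadets, Mart\'{\i}n, Mer\'{\i} and Shepelska \cite[Corollary 4.10]{AKMMS}.

The argument of \cite{KMMP} extends that of \cite{AKMMS} and has four stages.
\begin{enumerate}
\item One passes to separable spaces, and the lifting property of $\ell_1$ reduces the problem to a domain without copies of $\ell_1$.
\item The unit ball of such a domain is SCD. This rests on a theorem of Todor\v{c}evi\'c on compact sets of Baire-one functions \cite{Tod}. As recently as 2026, L\~oo and Perreau \cite[Section 2]{LP} report knowing no other proof of this step.
\item Baire category arguments show that $G$ is lush, and then that $|x^{**}(G^*y^*)|=1$ for a generic extreme point $y^*$ of $B_{Y^*}$ and all extreme points $x^{**}$ of $B_{X^{**}}$.
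\item Rosenthal's theorem and a theorem of Fonf \cite{Fonf} produce $c_0$ or $\ell_1$ in $X^*$, as in \cite[Proposition 2]{LMP}.
\end{enumerate}

We know of no proof that departs from this scheme. Our observation is that the absence of $\ell_1$ is better used in $X^*$ than in $X$. The equality in stage (3) then holds for \emph{every} extreme point $y^*$, with no separability assumption, and a choice of finitely many vectors proves it (Proposition~\ref{extreme}). This replaces stages (1)--(3). In stage (4) we keep the outline of \cite{LMP}, but an explicit series replaces Fonf's theorem.

Several ingredients have precedents. The inductive choice in Lemma~\ref{greedy} comes from the theory of the Daugavet property \cite[Lemma 2.8]{KSSW}. It is used in \cite[Example 2.13]{AKMMS}, and in almost our form in \cite[Section 2]{LP}, to show that certain balls are not SCD or have no countable weak $\pi$-base. Lemma~\ref{osc} is a variant of familiar splitting arguments of Rosenthal and Bourgain; compare \cite{Ros,GGMS}. Lemma~\ref{weights} is a special case of Elton's extremal test \cite{Elt}, and its slowly increasing bounds follow an idea from the work of Fonf and Elton. All of these lemmas are proved here.

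\subsection{The structure of the note}
Section~\ref{sec:aDP} contains the only direct use of the definition of the aDP. Section~\ref{sec:iso} proves Theorem~\ref{main} and gives the complex counterexample. Sections~\ref{sec:target} and~\ref{sec:Lip}, which are independent of Section~\ref{sec:iso}, treat SCD operators and Lipschitz spear operators. We close with an open problem.

\section{The alternative Daugavet property and slices}\label{sec:aDP}

The aDP lets us pick one vector from each of a list of slices, up to rotation, so that their images are almost aligned with a given vector.

\begin{Lemm}\label{greedy}
Let $G\in L(X,Y)$ have the aDP, let $y\in S_Y$ and $0<\delta<1$, and let $(S_n)$ be a finite or infinite sequence of slices of $B_X$. Then there are $u_n\in\T S_n$ such that
\[
\|y+Gu_1+\dots+Gu_n\|>n+1-\delta\qquad\text{for every } n.
\]
\end{Lemm}

\begin{proof}
By induction, it suffices to show that $\sup_{u\in\T S}\|v+Gu\|=\|v\|+1$ for every $v\ne0$ and every slice $S$ of $B_X$. Take $x^*\in S_{X^*}$ and $\alpha>0$ such that $S$ contains $\{x\in B_X:\re x^*(x)>1-\alpha\}$. Equation \eqref{aDE} for $T=x^*(\cdot)v$ gives $\omega\in\T$ and $x_k\in B_X$ with
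\[
\|Gx_k+\omega x^*(x_k)v\|\longrightarrow1+\|v\|.
\]
After rotating each $x_k$ we have $x^*(x_k)\ge0$, and then necessarily $x^*(x_k)\to1$. So $x_k\in S$ for large $k$, and $\|v+G(\overline\omega x_k)\|\to\|v\|+1$.
\end{proof}

\section{Isomorphic consequences}\label{sec:iso}

Throughout this section, $K$ is the weak$^*$ closure of $\ext B_{X^{**}}$, with the weak$^*$ topology. It is compact. We regard each $f\in X^*$ as a continuous function on $K$, so that $\|f\|=\max_K|f|$. The heart of the proof is the next result, valid for both scalar fields.

\begin{Prop}\label{extreme}
Let $G\in L(X,Y)$ have the aDP, and suppose that every sequence in $G^*(B_{Y^*})$ has a weakly Cauchy subsequence. Then $|G^*y_0^*|=1$ on $K$ for every $y_0^*\in\ext B_{Y^*}$.
\end{Prop}

We need two lemmas. The first uses only the compactness of $K$.

\begin{Lemm}\label{osc}
Let $\mathcal A\subset B_{X^*}$ be a set in which every sequence has a weakly Cauchy subsequence. Let $W\subset K$ be non-empty and open, and let $\eps>0$. Then there are non-empty open sets $V_1,\dots,V_m\subset W$ such that each $f\in\mathcal A$ satisfies $\diam f(V_j)\le\eps$ for some $j$.
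\end{Lemm}

\begin{proof}
Suppose not. Cover the scalars of modulus at most one by finitely many open sets $D_i$ of diameter at most $\eps/8$. Put $\VV_0=\{W\}$. Given the finite family $\VV_{n-1}$, choose $f_n\in\mathcal A$ with $\diam f_n(V)>\eps$ for all $V\in\VV_{n-1}$. Let $\VV_n$ consist of the non-empty sets $V\cap f_n^{-1}(D_i)$ with $V\in\VV_{n-1}$.

Let $k<n$ and $V\in\VV_k$, and fix $s\in V$. Since $V$ contains a member of $\VV_{n-1}$, we have $\diam f_n(V)>\eps$. So $|f_n(t)-f_k(s)|>\eps/2$ for some $t\in V$. As $V$ is a union of members of $\VV_n$, there is $V'\in\VV_n$ with $t\in V'\subset V$. Both $f_k(V)$ and $f_n(V')$ have diameter at most $\eps/8$, and hence $|f_n-f_k|>\eps/4$ on $V'$.

Given $n_1<n_2<\cdots$, we thus find a decreasing sequence of sets $U_i\in\VV_{n_i}$ with $|f_{n_{i+1}}-f_{n_i}|>\eps/4$ on $U_{i+1}$. Their closures have a common point, at which $(f_{n_i})$ diverges. So $(f_n)$ has no weakly Cauchy subsequence, a contradiction.
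\end{proof}

The second lemma passes from open subsets of $K$ to slices of $B_X$.

\begin{Lemm}\label{slice}
For every non-empty open set $V\subset K$ and every $\eps>0$, there is a slice $S$ of $B_X$ such that
\[
\sup\nolimits_S|f-c|\le\sup\nolimits_V|f-c|+\eps\qquad(f\in B_{X^*},\ |c|\le1).
\]
\end{Lemm}

\begin{proof}
The set $V$ contains an extreme point of $B_{X^{**}}$. By (C), there are $x^*\in S_{X^*}$ and $\delta>0$ such that $\re t(x^*)\le1-\delta$ for $t\in K\setminus V$. Then every $t\in K$ satisfies
\[
|t(f)-c|\le\sup\nolimits_V|f-c|+\frac2\delta\bigl(1-\re t(x^*)\bigr),
\]
because the last term is non-negative on $V$ and at least $2$ off $V$. This inequality defines a weak$^*$ closed convex set, so by Krein--Milman it holds on $B_{X^{**}}\supset B_X$. Take $S=\{x\in B_X:\re x^*(x)>1-\eps\delta/2\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{extreme}]
Otherwise $W=\{t\in K:|t(G^*y_0^*)|<1-7\eps\}$ is non-empty for some $\eps>0$. Lemma~\ref{osc} with $\mathcal A=G^*(B_{Y^*})$ gives sets $V_1,\dots,V_m\subset W$, and Lemma~\ref{slice} gives corresponding slices $S_1,\dots,S_m$.

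Pick $x_j\in S_j$. Lemma~\ref{slice} with $c=0$ shows that $|y_0^*(Gx_j)|\le1-6\eps$. By (C), there are $y\in S_Y$ and $0<\delta\le\eps$ such that, for $y^*\in B_{Y^*}$,
\[
\re y^*(y)>1-\delta\quad\Longrightarrow\quad|y^*(Gx_j)|<1-5\eps\quad(1\le j\le m).
\]
Lemma~\ref{greedy} provides $u_j\in\T S_j$, and then $y^*\in S_{Y^*}$, with
\[
\re y^*(y+Gu_1+\dots+Gu_m)>m+1-\delta.
\]
Each of the $m+1$ summands must exceed $1-\delta$. So $f=G^*y^*$ satisfies $|f(x_j)|<1-5\eps$ and $|f(u_j)|>1-\eps$. Therefore $\diam f(S_j)>4\eps$ for \emph{every} $j$.

However, $\diam f(V_j)\le\eps$ for some $j$. For that $j$ and any $c\in f(V_j)$, Lemma~\ref{slice} gives $|f-c|\le2\eps$ on $S_j$. This is a contradiction.
\end{proof}

One more lemma is needed to produce a copy of $c_0$.

\begin{Lemm}\label{weights}
Let $X$ be real and let $g_1,g_2,\ldots\in X^*$ be non-zero. Suppose that they take only the values $0,\pm1$ on $K$, and that for each $t\in K$ only finitely many $g_n(t)$ are non-zero. Then $X^*$ contains $c_0$.
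\end{Lemm}

\begin{proof}
The sets $A_n=\{t\in K:|g_n(t)|=1\}$ are non-empty and compact. Define continuous functions on $K$ by $h_0=0$ and
\[
h_n=h_{n-1}+a_n|g_n|,\qquad\text{where}\quad a_n=1-2^{-n}-\max\nolimits_{A_n}h_{n-1}.
\]
By induction, $a_n>0$ and $\max_Kh_n=1-2^{-n}$. For $M<N$ we have
\[
\max_{\text{signs}}\Bigl\|\sum_{M<n\le N}\pm a_ng_n\Bigr\|=\max\nolimits_K(h_N-h_M)\le1.
\]
If $X^*$ does not contain $c_0$, then $\sum a_ng_n$ converges unconditionally by (BP), so the left-hand side tends to $0$ as $M,N\to\infty$. Hence $(h_n)$ converges uniformly to a continuous function $h$ with $\max_Kh=1$. But at each $t\in K$ the sequence $(h_n(t))$ is eventually constant, so $h(t)<1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $G^*(B_{Y^*})$ contains no sequence equivalent to the basis of $\ell_1$, since otherwise we are done. By (R) and Proposition~\ref{extreme}, every member of $G^*(\ext B_{Y^*})$ takes only the values $\pm1$ on $K$. There are infinitely many such members, because their kernels intersect in $\ker G$, which has infinite codimension. By (R), we can choose a weakly Cauchy sequence $(f_n)$ of distinct ones.

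At each point of $K$, the sequence $(f_n)$ is eventually constant. So Lemma~\ref{weights} applies to $g_n=(f_{n+1}-f_n)/2$, and $X^*$ contains $c_0$. By (BP) it contains $\ell_\infty$, and hence $\ell_1$.
\end{proof}

The proof shows slightly more: either $G^*(B_{Y^*})$ contains an $\ell_1$-sequence, or $X^*$ contains $\ell_\infty$.

The restriction to real scalars cannot be dropped. This answers \cite[Problem 9.11]{KMMP} in the negative.

\begin{Exam}\label{complex}
\emph{There is a spear operator of infinite rank whose domain is isomorphic to complex $\ell_2$.}

Let $\Omega$ be the unit ball of real $\ell_2$, and put $e_n(s)=\sqrt{1-s_n^2}+is_n$ for $s\in\Omega$. Then $|e_n(s)|=1$ and $|e_n(s)-1|^2\le2s_n^2$. For $a_0\in\mathbb C$ and $a$ in complex $\ell_2$, consider the function $g=a_0+\sum_na_n(e_n-1)$. We have $g(0)=a_0$ and $g(s)-g(-s)=2i\sum_na_ns_n$, so
\[
\max\bigl\{|a_0|,\|\re a\|_2,\|\im a\|_2\bigr\}\le\|g\|_\infty\le|a_0|+\sqrt2\,\|a\|_2.
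\]
These functions therefore form a subspace $E$ of $\ell_\infty(\Omega)$ isomorphic to $\ell_2$, and the $e_n$ are linearly independent elements of $E$.

Let $X=E^*$, so that $X^*=E$. Define $G\colon X\to\ell_\infty$ by $Gx=(x(e_n))_n$. It has infinite rank. Every $T\in L(X,\ell_\infty)$ has the form $Tx=(x(g_n))_n$ with $g_n\in E$ and $\|T\|=\sup_n\|g_n\|_\infty$. Consequently,
\[
\max_{\omega\in\T}\|G+\omega T\|=\sup_{n}\,\sup_{s\in\Omega}\,\max_{\omega\in\T}|e_n(s)+\omega g_n(s)|=1+\|T\|.
\]
\end{Exam}

\section{Target operators and lush operators}\label{sec:target}

We now turn to the relation between the aDP and lushness, starting with the definitions from \cite{KMMP}. Let $\|G\|=1$. An operator $T\in L(X,Z)$ is a \emph{target} for $G$ if, for all $x_0\in B_X$, $y\in S_Y$ and $\eps>0$, some $F\subset B_X$ satisfies
\begin{equation}\label{target}
\|Gx+y\|>2-\eps\quad(x\in\conv F),\qquad\dist\bigl(Tx_0,T(\aconv F)\bigr)<\eps.
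\end{equation}
The operator $G$ is \emph{lush} if $\Id_X$ is a target for it. In that case every operator defined on $X$ is clearly a target as well.

A bounded set $A$ is \emph{SCD} if it has countably many slices such that $A\subset\overline{\conv}\,B$ for every $B\subset A$ meeting all of them. An operator is SCD if the image of the unit ball is SCD.

\begin{Theo}[{\cite[Theorems 3.16 and 3.27]{KMMP}}]\label{SCD}
Let $G\in L(X,Y)$ have the aDP and let $T\in L(X,Z)$. Suppose that $\|Tx\|\le\|T_1x\|$ for all $x\in X$, where $T_1\in L(X,Z_1)$ is SCD. Then $T$ is a target for $G$, and \eqref{aDE} holds if $Z=Y$. In particular, when $B_X$ is SCD, the aDP, being a spear operator and lushness are equivalent for $G$.
\end{Theo}

The original proof works with residual subsets of $\ext B_{Y^*}$. We obtain the set $F$ directly from Lemma~\ref{greedy}. Note that for $y\in S_Y$, $w_k\in B_Y$ and convex coefficients $\lambda_k$,
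\begin{equation}\label{convex}
\Bigl\|y+\sum_{k=1}^nw_k\Bigr\|>n+1-\delta\quad\Longrightarrow\quad\Bigl\|y+\sum_{k=1}^n\lambda_kw_k\Bigr\|>2-\delta,
\end{equation}
because the two vectors differ by at most $\sum_k(1-\lambda_k)=n-1$. We also need the following fact, which is \cite[Proposition 3.11]{KMMP}.

\begin{Lemm}\label{equation}
If $T\in L(X,Y)$ is a target for $G$, then \eqref{aDE} holds. In particular, lush operators are spear operators.
\end{Lemm}

\begin{proof}
We may assume $T\neq0$. Take $x_0\in B_X$ with $Tx_0\ne0$, put $y=Tx_0/\|Tx_0\|$, and let $F$ satisfy \eqref{target} with $0<\eps<1$. Separating the convex set $y+G(\conv F)$ from the open ball of radius $2-\eps$, we get $y^*\in S_{Y^*}$ with $\re y^*(y+Gx)\ge2-\eps$ on $F$. Hence $\re y^*(y)\ge1-\eps$ and $\re y^*(Gx)\ge1-\eps$ on $F$. Also $\sup_{x\in F}|y^*(Tx)|\ge|y^*(Tx_0)|-\eps$. Therefore
\[
\max_{\omega\in\T}\|G+\omega T\|\ge\sup_{x\in F}\bigl(|y^*(Gx)|+|y^*(Tx)|\bigr)\ge(1-\eps)(1+\|Tx_0\|)-\eps.
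\]
Let $\eps\to0$ and take the supremum over $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SCD}]
Fix $y\in S_Y$ and $0<\eps<1$. The preimages in $B_X$ of the determining slices of $T_1(B_X)$ are slices $S_n$ of $B_X$. Apply Lemma~\ref{greedy} to them with $\delta=\eps$, and let $F$ be the set of all the resulting $u_n$. The first condition in \eqref{target} follows from \eqref{convex}.

The set $T_1(\T F)$ meets every determining slice, so $T_1(\aconv F)$ is dense in $T_1(B_X)$. Since $\|Tx_0-Tx\|\le\|T_1x_0-T_1x\|$, the second condition holds for every $x_0\in B_X$. The remaining assertions follow from Lemma~\ref{equation} and from the case $T=T_1=\Id_X$.
\end{proof}

The leading example of \cite{KMMP} can also be read off from \eqref{target}.

\begin{Exam}[{\cite[Theorem 4.1]{KMMP}}]
\emph{The Fourier transform $G\colon L_1(H)\to C_0(\Gamma)$ of a locally compact Abelian group $H$, with dual group $\Gamma$, is lush.}

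Given $y\in S_{C_0(\Gamma)}$, pick a character $\gamma$ with $|y(\gamma)|=1$. Let $F$ be the convex set of functions $y(\gamma)\,\gamma\,p$, where $p$ is a probability density on $H$. Then $(Gx)(\gamma)=y(\gamma)$, so $\|Gx+y\|=2$ for $x\in F$. Approximation by simple functions shows that $\aconv F$ is dense in $B_{L_1(H)}$.
\end{Exam}

\section{Lipschitz spear operators}\label{sec:Lip}

Let $\Lip_0(X,Y)$ be the space of Lipschitz maps vanishing at $0$, normed by the Lipschitz constant $\|\cdot\|_L$. The Lipschitz-free space $\FF(X)$ is the closed span of the evaluations $\delta_p$, $p\in X$, in the dual of the scalar-valued $\Lip_0$ space. We use its basic properties \cite{GK,Wea}:
\begin{enumerate}
\item[(a)] $\|\delta_p-\delta_q\|=\|p-q\|$.
\item[(b)] $B_{\FF(X)}$ is the closed absolutely convex hull of the \emph{molecules} $(\delta_p-\delta_q)/\|p-q\|$, $p\ne q$.
\item[(c)] The formula $\widehat\Phi(\delta_p)=\Phi(p)$ defines a linear isometry $\Phi\mapsto\widehat\Phi$ from $\Lip_0(X,Y)$ onto $L(\FF(X),Y)$.
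\end{enumerate}

\begin{Theo}[{\cite[Theorem 7.3 and Corollary 7.5]{KMMP}}]\label{Lip}
If $G\in L(X,Y)$ is lush, then so is $\widehat G\in L(\FF(X),Y)$. Consequently,
\[
\max_{\omega\in\T}\|G+\omega\Phi\|_L=1+\|\Phi\|_L\qquad\bigl(\Phi\in\Lip_0(X,Y)\bigr).
\]
\end{Theo}

For $G=\Id$, this equation is due to Wang, Huang and Tan \cite{WHT} in the real case, and to Kadets, Mart\'{\i}n, Mer\'{\i} and Werner \cite{KMMW} in the complex case. Choi, Han and Jung \cite{CHJ} have recently obtained it for all real spear operators with $X$ separable or $Y$ $1$-complemented in its bidual. Our proof replaces a segment by a polygonal path, the idea behind \cite[Lemma 2.4]{KMMW}. We first deal with a single molecule.

\begin{Lemm}\label{path}
Let $G$ be lush, let $\zeta$ be a unimodular multiple of a molecule, and let $v\in Y\setminus\{0\}$ and $\eta>0$. Then there are a convex combination $w=\sum_i\lambda_i\xi_i$ of elements of $B_{\FF(X)}$ and scalars $\theta_i\in\T$ such that
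\[
\Bigl\|\zeta-\sum\nolimits_i\lambda_i\theta_i\xi_i\Bigr\|<\eta\qquad\text{and}\qquad\|v+\widehat Gw\|>\|v\|+1-\eta.
\]
\end{Lemm}

\begin{proof}
We may assume $\zeta=(\delta_p-\delta_q)/r$ with $r=\|p-q\|$. Let $\eps=\eta/(\|v\|+1)$ and $y=v/\|v\|$. Lushness gives a convex combination $u=\sum_{i=1}^N\lambda_ix_i$, with $\lambda_i>0$ and $x_i\in B_X$, and scalars $\theta_i\in\T$, such that
\[
\Bigl\|\frac{p-q}{r}-\sum\nolimits_i\lambda_i\theta_ix_i\Bigr\|<\eps\qquad\text{and}\qquad\|y+Gu\|>2-\eps.
\]
A functional norming $y+Gu$ shows that $\|v+Gu\|>(1-\eps)(\|v\|+1)=\|v\|+1-\eta$. Put
\[
q_0=q,\qquad q_i=q_{i-1}+r\lambda_i\theta_ix_i,\qquad\xi_i=\frac{\delta_{q_i}-\delta_{q_{i-1}}}{r\lambda_i\theta_i}.
\]
Then $\|\xi_i\|\le1$ and $\widehat G\xi_i=Gx_i$, so $\widehat Gw=Gu$. The sum $\sum_i\lambda_i\theta_i\xi_i$ telescopes to $(\delta_{q_N}-\delta_q)/r$, whose distance from $\zeta$ is $\|p-q_N\|/r<\eps$.
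\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lip}]
Fix $\zeta_0\in B_{\FF(X)}$, $y\in S_Y$ and $0<\eta<1$. By (b), $\zeta_0$ lies within $\eta^2$ of a convex combination $\sum_{k=1}^m\mu_k\zeta_k$ of unimodular multiples of molecules. Apply Lemma~\ref{path} successively to $\zeta_k$ and $v=y+\widehat G(w_1+\dots+w_{k-1})$, with error $\eta^2/m$. This gives $w_1,\dots,w_m$ with $\|y+\sum_k\widehat Gw_k\|>m+1-\eta^2$.

Write $\sum_k\mu_kw_k$ as a single convex combination $\sum_j\nu_j\xi_j$. By Lemma~\ref{path} and \eqref{convex}, there are $\theta_j\in\T$ with
\[
\Bigl\|\zeta_0-\sum\nolimits_j\nu_j\theta_j\xi_j\Bigr\|<2\eta^2\qquad\text{and}\qquad\Bigl\|y+\sum\nolimits_j\nu_j\widehat G\xi_j\Bigr\|>2-\eta^2.
\]
Let $y^*\in S_{Y^*}$ norm the last vector. Then $\re y^*(y)>1-\eta^2$ and
\[
\sum\nolimits_j\nu_j\bigl(1-\re y^*(\widehat G\xi_j)\bigr)<\eta^2.
\]
Let $F$ consist of those $\xi_j$ with $\re y^*(\widehat G\xi_j)>1-\eta$. The other $\xi_j$ have total weight less than $\eta$. So $F\ne\emptyset$ and, since $0\in\aconv F$, we get $\dist(\zeta_0,\aconv F)<3\eta$. Evaluating $y^*$ gives $\|\widehat G\xi+y\|>2-2\eta$ for $\xi\in\conv F$. Thus $\widehat G$ is lush. The last assertion follows from Lemma~\ref{equation} and (c).
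\end{proof}

\section{An open problem}

Example~\ref{complex} concerns operators between different spaces, and it does not settle the complex case for the identity.

\begin{Prob}
Must the dual of an infinite-dimensional complex Banach space with the aDP contain $\ell_1$?
\end{Prob}

\end{document}
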